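# The diameter of random sections by a telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendelson bounded the diameter of the intersection of a convex body with the kernel of a random matrix whose rows satisfy a small-ball condition. We give a short proof from first principles. We cut by one hyperplane at a time and add up the decreases of the support function in the direction of the sum of the rows. The proof uses no nets, concentration inequalities, symmetrization inequality or contraction principle.

## 1. The theorem and its known proofs

Let $X_1,\dots,X_k$ be independent random vectors in $\mathbb R^n$, called the *rows*, and put
$$
\Gamma=k^{-1/2}\sum_{i=1}^k\langle X_i,\cdot\rangle e_i,\qquad S=X_1+\dots+X_k .
$$
Write $|\cdot|$ for the Euclidean norm and $h_T(y)=\sup_{x\in T}\langle y,x\rangle$ for the support function of $T$. If $T=-T$, then $h_T=\|\cdot\|_{T^\circ}$. Let $G$ be a standard Gaussian vector in $\mathbb R^n$. As in [Me1], a random vector $X$ is *isotropic* if it is symmetric and $\mathbb E\langle X,x\rangle^2=|x|^2$ for all $x$.

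**Theorem A** (Mendelson [Me1, Theorem 1.3]). *Let the rows be independent copies of an isotropic vector $X$ such that, for some $\lambda>0$,*
$$
\mathbb P\big(|\langle X,x\rangle|\ge\lambda|x|\big)\ge 99/100\qquad\text{for all }x\in\mathbb R^n .
$$
*There is a constant $c$, depending only on $\lambda$, such that for every centrally symmetric convex body $T$, with probability at least $3/4$,*
$$
\operatorname{diam}(T\cap\ker\Gamma)\le\frac{c}{\sqrt k}\,\max\Big\{\mathbb E\|G\|_{T^\circ},\ \mathbb E\|k^{-1/2}S\|_{T^\circ}\Big\}.
$$

This extends the low $M^*$ estimate of Milman [Mi], Pajor and Tomczak-Jaegermann [PT] and Gordon [Go], and its subgaussian version [MPT]. We know of three routes to it.

1. **Nets.** The proof in [Me1] uses Sudakov's inequality to bound the size of a net, and a binomial estimate with a union bound to control the net points. It controls the approximation error by Giné–Zinn symmetrization [GZ] and the contraction principle [LT, Theorem 4.12].

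2. **The small-ball method.** Koltchinskii and Mendelson [KM] apply bounded differences, symmetrization and contraction to a smoothed indicator; see also Tropp [Tr, Proposition 5.1]. This removes the Gaussian term and gives a localized bound with exponentially small failure probability, as recorded in [Me2, Theorem 1.9].

3. **The $\ell_1$ argument.** The simplest route we know is that of Plan and Vershynin [PV, Section 2], [Ve, Section 5]. It is written there for Gaussian rows but adapts directly. With $R=\sup\{|x|:x\in T\cap\ker\Gamma\}$ and independent random signs $\sigma_i$,
$$
\begin{aligned}
0.99\,\lambda k\,\mathbb ER&\le\mathbb E\sup_{x\in T}\sum_i\big(\mathbb E|\langle X,x\rangle|-|\langle X_i,x\rangle|\big)\\
&\le2\,\mathbb E\sup_{x\in T}\sum_i\sigma_i|\langle X_i,x\rangle|\le2\,\mathbb Eh_T(S).
\end{aligned}
$$
Markov's inequality then finishes the proof. The work is in the last two inequalities. One is symmetrization, proved using a second sample, Jensen's inequality and random signs. The other is contraction, proved by an induction that compares suprema over pairs of points.

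**What is new.** All three routes pass to an empirical process and bound it by symmetrization and contraction. The proof in Section 2 has no empirical process, introduces no additional randomness and quotes no lemma. The two general theorems are replaced by the pointwise inequality (3) below, together with the fact that $X_j$ and $-X_j$ define the same hyperplane. We prove the following statement, which implies Theorem A for every $k\ge 1$ with $c=18/\lambda$.

**Theorem 1.** *Let the rows be independent and symmetric. Suppose that, for some $\lambda>0$ and $\varepsilon\ge0$,*
$$
\mathbb P\big(|\langle X_j,x\rangle|\ge\lambda|x|\big)\ge1-\varepsilon\qquad\text{for all $j$ and all }x\in\mathbb R^n .
$$
*Then for every compact set $T\subset\mathbb R^n$ containing $0$ and every $r>0$,*
$$
\mathbb P\big(T\cap\ker\Gamma\text{ contains a point of norm at least }r\big)\le\varepsilon+\frac{2\,\mathbb Eh_T(S)}{\lambda rk}.
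$$

The contribution is the proof. That isotropy, convexity and the Gaussian term can be dropped already follows from routes 2 and 3. Section 3, which is not needed for Theorem A, uses the same idea to prove the localized estimate stated without proof at the end of [Me1].

## 2. The proof

**Proof of Theorem 1.** Put
$$
A_0=\{x\in T:|x|\ge r\},\qquad A_j=A_{j-1}\cap X_j^\perp\quad(1\le j\le k).
$$
We must bound the probability of the event $\Omega=\{A_k\ne\emptyset\}$. On $\Omega$, let $H_j=\max_{x\in A_j}\langle S,x\rangle$. The sets $A_j$ decrease and $S$ is orthogonal to $A_k$, so
$$
h_T(S)\ge H_0\ge H_1\ge\dots\ge H_k=0 .
$$
Set $D_j=H_{j-1}-H_j$ on $\Omega$, and $D_j=0$ off $\Omega$. Then $D_j\ge0$ and
$$
D_1+\dots+D_k\le h_T(S).\tag{1}
$$

Fix $j$ and fix all rows except $X_j$. Write $\mathbb P_j$ and $\mathbb E_j$ for probability and expectation over $X_j$. We claim that
$$
\mathbb E_jD_j\ge\frac{\lambda r}{2}\big(\mathbb P_j(\Omega)-\varepsilon\big).\tag{2}
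$$
Neither $A_{j-1}$ nor $S-X_j$ depends on $X_j$. If $A_{j-1}$ is empty, then $\mathbb P_j(\Omega)=0$ and (2) is trivial. Otherwise fix a point $z$, not depending on $X_j$, that maximizes $\langle S-X_j,\cdot\rangle$ over $A_{j-1}$. Since $X_j$ is orthogonal to $A_j\subset A_{j-1}$, on $\Omega$ we have
$$
H_j=\max_{x\in A_j}\langle S-X_j,x\rangle\ \le\ \langle S-X_j,z\rangle\ \le\ H_{j-1}-\langle X_j,z\rangle.\tag{3}
$$
Thus $D_j\ge\langle X_j,z\rangle$ on $\Omega$. Replacing $X_j$ by $-X_j$ changes neither its law nor the event $\Omega$. As $|z|\ge r$, it follows that
$$
\mathbb P_j\big(\Omega,\ \langle X_j,z\rangle\ge\lambda r\big)
=\tfrac12\,\mathbb P_j\big(\Omega,\ |\langle X_j,z\rangle|\ge\lambda r\big)
\ge\tfrac12\big(\mathbb P_j(\Omega)-\varepsilon\big).
$$
This proves (2). Average (2) over the other rows, sum over $j$ and use (1):
$$
\mathbb Eh_T(S)\ge\frac{\lambda rk}{2}\big(\mathbb P(\Omega)-\varepsilon\big).\qquad\blacksquare
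$$

**Proof of Theorem A.** If $T$ is unbounded, then $\mathbb E\|G\|_{T^\circ}=\infty$ and there is nothing to prove. Otherwise, pass to the closure and assume that $T$ is compact. Apply Theorem 1 with $\varepsilon=1/100$ and $r=9\,\mathbb E\|S\|_{T^\circ}/(\lambda k)\in(0,\infty)$. Outside an event of probability at most $1/100+2/9<1/4$,
$$
\operatorname{diam}(T\cap\ker\Gamma)\le2r=\frac{18}{\lambda\sqrt k}\,\mathbb E\|k^{-1/2}S\|_{T^\circ}.\qquad\blacksquare
$$

**Measurability.** By compactness of $A_0$, the event $\Omega$ is a closed subset of $(\mathbb R^n)^k$ and each $H_j$ is upper semicontinuous on it. The point $z$ does not appear in (2), so it need not be chosen measurably.

**Origin of the ingredients.** Testing a supremum at the maximizer of a leave-one-out problem is a familiar device in variance and concentration bounds [BLM]. Treating one coordinate at a time and pairing its two signs also occurs in the proof of the contraction principle [LT]. There each step compares averages of suprema. Here the sections are nested, so the sequence $H_j$ decreases for every outcome, and a single test point bounds each decrease from below. We have not found this argument in the literature.

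## 3. A complement: a comparison of tails

Replacing each constraint $\langle X_j,x\rangle=0$ by the penalty $|\langle X_j,x\rangle|$ gives a lower bound on $|\Gamma x|$. It requires no moment assumption and allows any positive small-ball probability.

**Theorem 2.** *Let $A\subset\mathbb R^n$ be nonempty and compact, and let the rows be independent and symmetric. Suppose that $a>0$, $0<p\le1$, and $\mathbb P(|\langle X_j,x\rangle|\ge a)\ge p$ for all $j$ and all $x\in A$. Put*
$$
L=\min_{x\in A}\sum_{i=1}^k|\langle X_i,x\rangle|,
$$
*and let $N$ be a $\mathrm{Binomial}(k,p/2)$ variable independent of the rows. Then*
$$
\mathbb P(aN-L\ge t)\le\mathbb P\big(h_A(S)\ge t\big)\qquad\text{for every }t\in\mathbb R .
$$

**Proof.** For $0\le j\le k$ define
$$
F_j=\max_{x\in A}\Big(\sum_{i>j}\langle X_i,x\rangle-\sum_{i\le j}|\langle X_i,x\rangle|\Big),
$$
so that $F_0=h_A(S)$ and $F_k=-L$. Fix $j\ge1$ and all rows except $X_j$. Let $z\in A$ maximize
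$$
f(x)=\sum_{i>j}\langle X_i,x\rangle-\sum_{i<j}|\langle X_i,x\rangle|,
$$
and put $M=f(z)$. As functions of $v=X_j$,
$$
F_j(v)=F_j(-v)\le M,\qquad F_{j-1}(v)\ge F_j(v),\qquad F_{j-1}(v)\ge M+\langle v,z\rangle .
$$
Use the last bound for one of $\pm v$ that has nonnegative inner product with $z$, and the middle bound for the other. For every bounded nondecreasing function $\varphi$ this gives
$$
\varphi(F_{j-1}(v))+\varphi(F_{j-1}(-v))\ge\varphi(M+|\langle v,z\rangle|)+\varphi(F_j(v)).
$$
Average over $v=X_j$. By symmetry, the small-ball assumption and $M\ge F_j$,
$$
\begin{aligned}
2\,\mathbb E_j\varphi(F_{j-1})&\ge p\,\varphi(M+a)+(1-p)\,\varphi(M)+\mathbb E_j\varphi(F_j)\\
&\ge p\,\mathbb E_j\varphi(F_j+a)+(2-p)\,\mathbb E_j\varphi(F_j).
\end{aligned}
$$
Let $B_1,\dots,B_k$ be independent $\mathrm{Bernoulli}(p/2)$ variables, independent of the rows. Put $N_j=B_1+\dots+B_j$ and $N_0=0$. We have shown that $\mathbb E\varphi(F_{j-1})\ge\mathbb E\varphi(F_j+aB_j)$. Apply this conditionally on $N_{j-1}$, with $\varphi(u)=\mathbf 1\{u+aN_{j-1}\ge t\}$. It shows that $\mathbb P(F_j+aN_j\ge t)$ is nonincreasing in $j$. Comparing $j=0$ with $j=k$ proves the theorem. $\blacksquare$

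**Corollary 3.** *Let the rows be independent and symmetric, with $\mathbb P(|\langle X_j,x\rangle|\ge\lambda|x|)\ge p$ for all $j$ and $x$, where $\lambda,p>0$. Let $T$ be a compact convex set containing $0$, and put $Q=\lambda p/8$. Suppose that $r>0$ satisfies*
$$
\mathbb P\big(h_{T\cap rB_2^n}(S)\ge Qrk\big)\le\delta.\tag{4}
$$
*Then, with probability at least $1-\delta-e^{-pk/16}$, every $x\in T$ with $|x|\ge r$ satisfies $|\Gamma x|\ge Q|x|$. On this event, $\operatorname{diam}(T\cap\ker\Gamma)\le2r$.*

**Proof.** Let $A=T\cap rS^{n-1}$. If $A$ is empty, then $T\subset rB_2^n$ has no point of norm at least $r$, and we are done. Otherwise apply Theorem 2 with $a=\lambda r$ and $t=Qrk$. If $L\le t$ and $N\ge pk/4$, then $aN-L\ge t$. Hence
$$
\mathbb P(L\le Qrk)\le\delta+\mathbb P(N<pk/4)\le\delta+e^{-pk/16},
$$
by Chernoff's bound $\mathbb P(N\le\mathbb EN/2)\le e^{-\mathbb EN/8}$ for binomial variables. When $L>Qrk$, the Cauchy–Schwarz inequality gives $|\Gamma x|\ge L/k>Qr$ for all $x\in A$. For $x\in T$ with $|x|\ge r$, apply this to $rx/|x|\in A$. $\blacksquare$

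Condition (4) is the one that defines the fixed point $\rho_k(\delta,Q)$ in [Me1, Section 3]. It holds for every $r>\rho_k(\delta,Q)$, because $h_{T\cap rB_2^n}(S)/r$ is nonincreasing in $r$. For $p=99/100$ we have $e^{-pk/16}\le2^{-k/200}$. So Corollary 3 gives the fixed-point estimate stated there, without its second, Gaussian, fixed point.
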